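\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Ex}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\title{Recursion operators on closed manifolds:\\ integrability and distribution of eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Nijenhuis operator $L$ compatible with a symplectic form on $M^{2n}$ produces commuting functions $\tr L,\dots,\tr L^n$. In the classical integrability theorem for bi-Hamiltonian systems, their independence is a hypothesis. We show that it follows from compactness. If $M$ is closed, these functions are independent on an open dense set if and only if $L$ has no constant eigenvalue. In the real analytic case, one compact component of one level set is enough. For closed $M$ we express the joint distribution of the eigenvalues through the cup product on $H^2(M)$; if $b_2(M)=1$, they are independent identically distributed random variables. As applications, we determine which generic germs of recursion operators occur on closed manifolds, give a sharp topological lower bound for collisions of eigenvalues, and prove integrability of the Bruhat--Poisson pencil on every irreducible compact Hermitian symmetric space, including the two exceptional ones.
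\end{abstract}

\tableofcontents

\section{Introduction}

Why should a system with two Hamiltonian descriptions be integrable?

The standard answer goes back to F.\,Magri and C.\,Morosi \cite{Ma,MM}. Two compatible symplectic forms differ by a field of endomorphisms $L$ whose Nijenhuis tensor
$$
\mathcal N_L(u,v)=L^2[u,v]+[Lu,Lv]-L[Lu,v]-L[u,Lv]
$$
vanishes. The traces of the powers of $L$ commute, and they are first integrals of every vector field preserving both forms. So the system is integrable, provided there are enough independent traces.

\begin{Definition}\label{def:rec}
Let $(M^{2n},\omega)$ be a connected symplectic manifold. A $(1,1)$-tensor field $L$ is a \emph{recursion operator} if $\mathcal N_L=0$ and $\omega(L\,\cdot\,,\cdot)$ is a closed 2-form. A vector field is \emph{bi-Hamiltonian} if it preserves $\omega$ and $L$. A number $c\in\C$ is a \emph{constant eigenvalue} if it is an eigenvalue of $L$ at all points of some non-empty open set.
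\end{Definition}

The traces can be dependent for two reasons. The obvious one is a constant eigenvalue: for $L=\Id$, every Hamiltonian system is bi-Hamiltonian. The other is a Jordan block with a non-constant eigenvalue. Such blocks, of all sizes, appear in the local classification by F.-J.\,Turiel \cite{Tu}, and they can carry non-integrable dynamics (Example \ref{ex:anosov}). For this reason, independence of the traces is normally assumed, or checked example by example.

In \cite{BKM}, A.\,Bolsinov, A.\,Konyaev and V.\,Matveev proposed a systematic study of singular points and global properties of Nijenhuis operators, with bi-Hamiltonian systems as one of the main motivations (see also \cite[Section 5.3]{BMMT}). For recursion operators, their programme leads to the following questions.

\begin{enumerate}
\item Which local models of recursion operators survive on a closed manifold?
\item Is a bi-Hamiltonian system without constant eigenvalues integrable once compactness is assumed?
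\item How does the topology of $M$ affect the spectrum and the singular points of $L$?
\end{enumerate}

The closest earlier result is \cite[Theorem 6.1]{BKM}: non-real eigenvalues of a Nijenhuis operator on a closed manifold are constant. It says nothing about real Jordan blocks, and without a symplectic form these do occur. For instance, $\sin x\cdot\Id+\partial_y\otimes\dd x$ is a Nijenhuis operator on the 2-torus. The semi-local and global geometry of \emph{integrable} bi-Hamiltonian systems was studied by R.\,Brouzet, P.\,Molino and F.-J.\,Turiel \cite{Br,BMT} and by R.\,Fernandes \cite{Fe}. Their singularities were studied by A.\,Bolsinov and A.\,Izosimov \cite{BI}.

Our main result answers Question 2 (Theorems \ref{thm:closed} and \ref{thm:analytic}):

\begin{quote}\it
Let $L$ be a recursion operator without constant eigenvalues. Assume that $M$ is closed, or that $(M,\omega,L)$ is real analytic and some common level set of $\tr L,\dots,\tr L^n$ has a compact connected component. Then these $n$ functions are independent on an open dense set, and every bi-Hamiltonian vector field on $M$ is Liouville integrable.
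\end{quote}

No assumption is made on the singular points of $L$. For germs at generic points, the same theorem gives a complete answer to Question 1 (Corollary \ref{cor:germs}).

The idea of the proof is as follows. Every polynomial $f$ gives a closed 2-form $\omega(f(L)\,\cdot\,,\cdot)$. If an eigenvalue varies, these forms span an infinite-dimensional space, whereas their cohomology classes do not. Integrals of their products can be computed in two ways, from the eigenvalues and from the cohomology classes. The comparison shows that the joint distribution of the eigenvalues is a \emph{finite} sum of product measures (Theorem \ref{thm:product}). Such a measure cannot charge the diagonal except at atoms. In spirit this is close to the theorem of J.\,Duistermaat and G.\,Heckman \cite{DH}, although no group action is available.

The formula also addresses Question 3. Some eigenvalue of $L$ must reach multiplicity at least $\dim M/b_2(M)$ at some point (Theorem \ref{thm:betti}). If $b_2(M)=1$, the eigenvalues are independent random variables and sweep out a full simplex (Theorem \ref{thm:iid}).

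The paper is organised as follows. Section \ref{sect:2} collects the formulas we need. Section \ref{sect:3} deals with closed manifolds, and Section \ref{sect:4} with compact level sets in the real analytic case. Section \ref{sect:5} contains two applications. We first locate the singular fibres of the resulting Lagrangian fibration. We then consider the Poisson pencils of S.\,Khoroshkin, A.\,Radul and V.\,Rubtsov \cite{KRR} on compact Hermitian symmetric spaces. For the classical series, their integrability was proved case by case by F.\,Bonechi, J.\,Qiu and M.\,Tarlini \cite{BQT}. That method does not cover the two exceptional spaces, for which we know only the partial results of \cite{BQTV}. Theorem \ref{thm:herm} treats all cases at once.

All objects are $C^\infty$-smooth unless stated otherwise.

\section{Definitions and basic properties}\label{sect:2}

The propositions of this section are standard \cite{MM,KSM,Tu}. We include short proofs.

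\subsection{Invariant formulas}

Skew-symmetry of $\omega(L\,\cdot\,,\cdot)$ means that $\omega(Lu,v)=\omega(u,Lv)$. Hence for each polynomial $f\in\C[t]$,
$$
\omega_f=\omega\bigl(f(L)\,\cdot\,,\cdot\bigr)
$$
is a complex-valued 2-form.

\begin{Proposition}\label{prop:closed}
If $L$ is a recursion operator, then all the forms $\omega_f$ are closed. Conversely, if $\omega_t$ and $\omega_{t^2}$ are closed 2-forms, then $L$ is a recursion operator.
\end{Proposition}

\begin{proof}
Let $A$ and $B=A(L\,\cdot\,,\cdot)$ be 2-forms, and put $C=A(L^2\,\cdot\,,\cdot)$. Evaluating both sides on coordinate vector fields, one finds
$$
\dd C(u,v,w)=\dd B(Lu,v,w)+\dd B(u,Lv,w)-\dd A(Lu,Lv,w)-A\bigl(\mathcal N_L(u,v),w\bigr).
$$
Taking $A=\omega_{t^k}$ gives the first claim by induction on $k$. Taking $A=\omega$ gives the second.
\end{proof}

Define a monic polynomial $p=p_x(t)$ of degree $n$ by
$$
\bigl(t\,\omega-\omega(L\,\cdot\,,\cdot)\bigr)^n=p(t)\,\omega^n .
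$$
Since the square of a Pfaffian is a determinant, $p(t)^2=\det(t\cdot\Id-L)$. We denote the roots of $p$, listed with repetitions, by $\lambda_1,\dots,\lambda_n$. The \emph{reduced multiplicity} of an eigenvalue is its multiplicity as a root of $p$, that is, half of the usual one. An eigenvalue is \emph{simple} if its reduced multiplicity is one.

\begin{Proposition}\label{prop:perm}
For any polynomials $f_1,\dots,f_n$ we have
\begin{equation}\label{eq:perm}
\omega_{f_1}\wedge\dots\wedge\omega_{f_n}=\frac1{n!}\sum_{\pi\in S_n}f_1(\lambda_{\pi(1)})\cdots f_n(\lambda_{\pi(n)})\;\omega^n .
\end{equation}
This identity holds for any $\omega$-selfadjoint operator on a real or complex symplectic vector space, whatever its Jordan form.
\end{Proposition}

\begin{proof}
We have $(\omega_f^n/\omega^n)^2=\det f(L)=\prod_i f(\lambda_i)^2$. Both $\omega_f^n/\omega^n$ and $\prod_i f(\lambda_i)$ are polynomial in the coefficients of $f$ and equal $1$ for $f=1$. So they coincide. Formula \eqref{eq:perm} is the polarisation of this equality.
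\end{proof}

\subsection{Splitting and generic points}

We use three results on Nijenhuis operators from \cite{BKM}.

\begin{itemize}
\item[(N1)] Divide the eigenvalues at a point into two disjoint groups, each invariant under conjugation. Then $L=L'(x)\oplus L''(y)$ in suitable local coordinates $(x,y)$, the two blocks corresponding to the two groups \cite[Theorem 3.1]{BKM}.
\item[(N2)] If $L$ has no real eigenvalues, then the generalised eigenspaces of the eigenvalues with positive imaginary part span the bundle $T^{1,0}$ of a complex structure, and $L$ is holomorphic with respect to it \cite[Theorem 3.3]{BKM}.
\item[(N3)] On a closed connected manifold, a non-real number that is an eigenvalue at one point is an eigenvalue of the same multiplicity at every point \cite[Theorem 6.1]{BKM}.
\end{itemize}

\begin{Proposition}\label{prop:split}
Let $L$ be a recursion operator. In the situation of {\rm(N1)} we have $\omega=\omega'(x)+\omega''(y)$, and $L'$, $L''$ are recursion operators for $\omega'$, $\omega''$. In the situation of {\rm(N2)} we have $\omega=\Omega+\bar\Omega$ with $\Omega$ holomorphic symplectic, and the forms $\Omega(f(L)\,\cdot\,,\cdot)$, $f\in\C[t]$, are closed.
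\end{Proposition}

\begin{proof}
Generalised eigenspaces of different eigenvalues are $\omega$-orthogonal. So in both situations $\omega_f$ has only components of bidegrees $(2,0)$ and $(0,2)$. The differentials of these components have no bidegree in common. Hence each component is closed, which gives all the claims.
\end{proof}

As in \cite{BKM}, a point is \emph{singular} if the algebraic type of $L$ is not constant in any neighbourhood of it. Near a non-singular point, the distinct eigenvalues are smooth functions with constant multiplicities.

\begin{Definition}
A point is \emph{generic} if it is non-singular and each eigenvalue either is constant near this point or has non-zero differential at it.
\end{Definition}

Generic points form an open dense set. We write
$$
\sigma=(\tr L,\dots,\tr L^n):M\to\R^n .
$$
Knowing $\sigma(x)$ is the same as knowing $p_x$.

\begin{Proposition}\label{prop:rank}
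The components of $\sigma$ commute and are first integrals of every bi-Hamiltonian vector field. At a generic point, the rank of $\dd\sigma$ equals the number of distinct non-constant eigenvalues.
\end{Proposition}

\begin{proof}
Near a generic point, split $(M,\omega,L)$ into factors having one real eigenvalue or one pair of conjugate eigenvalues each. Every eigenvalue is a function on its own factor, holomorphic or antiholomorphic if it is not real. Hence the eigenvalues commute, and the non-constant ones have independent differentials. The rank is found from $\dd\tr L^k=2k\sum_i\lambda_i^{k-1}\dd\lambda_i$ and the Vandermonde determinant. Commutativity extends to $M$ by continuity. Finally, a vector field preserving $L$ preserves $\sigma$.
\end{proof}

By \emph{Liouville integrability} we mean the existence of $n$ commuting first integrals that are independent on an open dense set. The next example shows that the absence of constant eigenvalues is not sufficient for it.

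\begin{Ex}\label{ex:anosov}
Let $Y$ be the unit tangent bundle of a closed hyperbolic surface, with its standard contact form $\eta$. On $M^6=Y\times\R_{>0}\times\R\times S^1$, with coordinates $r,\lambda,s$ on the last three factors, put
$$
\alpha=r\eta,\qquad \omega=\dd\alpha+\dd\lambda\wedge\dd s,\qquad L=\lambda\cdot\Id+N,\qquad \omega(N\,\cdot\,,\cdot)=\dd\lambda\wedge\alpha .
$$
The image of $N$ is spanned by $\partial_r$ and $\partial_s$, and $N^2=0$. Therefore
$$
\omega_f=f(\lambda)\,\omega+f'(\lambda)\,\dd\lambda\wedge\alpha=\dd\bigl(f(\lambda)\alpha\bigr)+f(\lambda)\,\dd\lambda\wedge\dd s
$$
is closed for all $f$. So $L$ is a real analytic recursion operator, and its only eigenvalue $\lambda$ has no critical points.

The geodesic flow on $Y$ is bi-Hamiltonian on $M$, with Hamiltonian $\pm r$. It is ergodic on $Y$, so every first integral is a function of $r,\lambda,s$. Since $\{\lambda,s\}\neq0$, there are no three independent commuting integrals.
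\end{Ex}

\section{Recursion operators on closed manifolds}\label{sect:3}

In this section $M$ is closed, and we normalise $\omega$ by $\int_M\omega^n=1$.

\subsection{Joint distribution of the eigenvalues}

Let $K\subset\C$ be the set of all eigenvalues of $L$ at all points of $M$. It is compact, and by (N3) the set $K\setminus\R$ is finite.

It follows that complex polynomials are dense in $C(K)$. Indeed, given $\varphi\in C(K)$, let $q$ be a polynomial equal to $\varphi$ on $K\setminus\R$, and let $w(t)=\prod_{c\in K\setminus\R}(t-c)$. It remains to approximate $(\varphi-q)/w$ on $K\cap\R$ by the Weierstrass theorem.

Choose a point of $M$ at random with respect to $\omega^n$, and list the roots of $p$ at this point in a random order. The result is distributed according to the symmetric probability measure $\mu$ on $K^n$ given by
\begin{equation}\label{eq:mu}
\int_{K^n}\varphi\,\dd\mu=\int_M\frac1{n!}\sum_{\pi\in S_n}\varphi(\lambda_{\pi(1)},\dots,\lambda_{\pi(n)})\;\omega^n .
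\end{equation}
Its projection to any factor, the distribution of a single eigenvalue, is denoted by $\mu_1$. For $w_1,\dots,w_n\in H^2(M,\C)$ we set
$$
Q(w_1,\dots,w_n)=\langle w_1\smile\dots\smile w_n,[M]\rangle .
$$

\begin{Theorem}\label{thm:product}
Let $L$ be a recursion operator on a closed manifold $M$. Then there is a bounded Borel map $v:K\to H^2(M,\C)$ such that
\begin{equation}\label{eq:product}
\dd\mu(t_1,\dots,t_n)=Q\bigl(v(t_1),\dots,v(t_n)\bigr)\;\dd\mu_1(t_1)\cdots\dd\mu_1(t_n).
\end{equation}
\end{Theorem}

\begin{proof}
Integrating \eqref{eq:perm} over $M$ and using Proposition \ref{prop:closed}, we obtain
\begin{equation}\label{eq:moments}
\int_{K^n}f_1(t_1)\cdots f_n(t_n)\,\dd\mu=Q\bigl([\omega_{f_1}],\dots,[\omega_{f_n}]\bigr)
\end{equation}
for all polynomials $f_1,\dots,f_n$.

Let $W\subset H^2(M,\C)$ be the subspace formed by the classes $[\omega_f]$. Each choice of polynomials $f_2,\dots,f_n$ defines a linear functional
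$$
\ell(w)=Q\bigl(w,[\omega_{f_2}],\dots,[\omega_{f_n}]\bigr)
$$
on $W$. By \eqref{eq:moments},
\begin{equation}\label{eq:bound}
\bigl|\ell([\omega_f])\bigr|\le \prod_{i=2}^n\max_K|f_i|\cdot\int_K|f|\,\dd\mu_1 .
\end{equation}

Let $W_0$ be the common kernel of all these functionals. Choose a complement $W_1$ to it in $W$, and let $\mathrm{pr}:W\to W_1$ be the projection. Since $Q$ is symmetric, its restriction to $W$ vanishes as soon as one argument lies in $W_0$. So in \eqref{eq:moments} we may replace each $[\omega_{f_i}]$ by $\mathrm{pr}[\omega_{f_i}]$.

The space $W_1$ is finite-dimensional, so finitely many of the functionals $\ell$ form a coordinate system on it. By \eqref{eq:bound}, the map $f\mapsto\mathrm{pr}[\omega_f]$ is then bounded in the norm of $L^1(\mu_1)$. Hence there is a bounded Borel map $v:K\to W_1$ with
$$
\mathrm{pr}[\omega_f]=\int_K f\,v\,\dd\mu_1\qquad\text{for all } f\in\C[t].
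$$
Substituting this into \eqref{eq:moments}, we see that the two sides of \eqref{eq:product} give the same integral to every product $f_1(t_1)\cdots f_n(t_n)$ of polynomials. Such products span a dense subspace of $C(K^n)$, so the measures coincide.
\end{proof}

\subsection{Non-constant eigenvalues are simple}

\begin{Theorem}\label{thm:closed}
Let $L$ be a recursion operator on a closed manifold $M^{2n}$.
\begin{enumerate}
\item There is a countable set $A\subset\C$ such that, at almost every point of $M$, all eigenvalues outside $A$ are simple.
\item At every generic point, all non-constant eigenvalues are real and simple.
\item The functions $\tr L,\dots,\tr L^n$ are independent on an open dense set if and only if $L$ has no constant eigenvalue. In this case every bi-Hamiltonian vector field is Liouville integrable.
\end{enumerate}
\end{Theorem}

\begin{proof}
1. We may assume $n\ge2$. Let $A$ be the set of atoms of $\mu_1$. By Fubini's theorem,
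$$
(\mu_1\times\mu_1)\{(t,t):t\notin A\}=\int_{K\setminus A}\mu_1(\{t\})\,\dd\mu_1(t)=0 .
$$
By \eqref{eq:product}, the set $\{t_1=t_2\notin A\}\subset K^n$ has $\mu$-measure zero. Take its indicator function as $\varphi$ in \eqref{eq:mu}. The integrand on the right is positive at every point where $p$ has a multiple root outside $A$. So these points form a null set.

2. Non-constant eigenvalues are real by (N3). Suppose that one of them, $\lambda$, is not simple at a generic point. In a neighbourhood of this point, $\lambda$ is a multiple root of $p$ and $\dd\lambda\ne0$. The set $\lambda^{-1}(A)$ is a countable union of hypersurfaces. Hence $\lambda\notin A$ almost everywhere in the neighbourhood, contrary to item 1.

3. If there is no constant eigenvalue, then $p$ has $n$ distinct non-constant roots at every generic point, and Proposition \ref{prop:rank} applies. Conversely, if $c$ is an eigenvalue on an open set, then the same proposition gives $\operatorname{rank}\dd\sigma<n$ at the generic points of this set, and hence on all of it.
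\end{proof}

\begin{Corollary}\label{cor:germs}
The germ of a pair $(\omega,L)$ at a generic point can be realised on a closed manifold if and only if all its non-constant eigenvalues are real and simple. Equivalently, in suitable coordinates,
$$
\omega=\sum_{i=1}^k\dd x_i\wedge\dd y_i+\omega_0,\qquad L=\operatorname{diag}(x_1,x_1,\dots,x_k,x_k)\oplus L_0,
$$
where $\omega_0$ and $L_0$ have constant coefficients in the remaining $2n-2k$ coordinates.
\end{Corollary}

\begin{proof}
Necessity is item 2 of Theorem \ref{thm:closed}. Suppose that the condition holds. By Proposition \ref{prop:split}, each non-constant eigenvalue splits off as a two-dimensional factor. On such a factor $L$ is scalar, and the eigenvalue can be taken as one of the Darboux coordinates. On the remaining factor, the eigenvalues and the algebraic type are constant. By Turiel's classification \cite{Tu}, such a pair has constant coefficients in some local coordinates.

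Each factor is realised on a torus: for the two-dimensional ones, replace $x_i$ in the formula for $L$ by a periodic function with the same germ. It remains to take the direct product.
\end{proof}

\subsection{Topological restrictions on the spectrum}

\begin{Theorem}\label{thm:betti}
Let $L$ be a recursion operator on a closed manifold $M^{2n}$, and let $k$ be the largest reduced multiplicity of an eigenvalue at a point of $M$. Then
$$
n\le k\cdot b_2(M).
$$
In particular, if $b_2(M)<n$, then $L$ has a singular point or a constant eigenvalue.
\end{Theorem}

\begin{proof}
By compactness there is $\delta>0$ such that no $k+1$ roots of any $p_x$ lie in a set of diameter less than $\delta$. Partition $K$ into finitely many Borel sets $B_a$ of diameter less than $\delta$. For a Borel set $B\subset K$ put $\nu(B)=\int_Bv\,\dd\mu_1$. By \eqref{eq:product},
$$
\mu(B_{a_1}\times\dots\times B_{a_n})=Q\bigl(\nu(B_{a_1}),\dots,\nu(B_{a_n})\bigr).
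$$
This number vanishes whenever an index occurs more than $k$ times.

The class $\nu(K)=\sum_a\nu(B_a)$ is a linear combination of at most $b_2(M)$ of the classes $\nu(B_a)$. Substitute this combination into $Q(\nu(K),\dots,\nu(K))=1$ and expand. Some term is non-zero. It involves at most $b_2(M)$ different indices, each at most $k$ times, which proves the inequality.

If $L$ has neither singular points nor constant eigenvalues, then its multiplicities are the same at all points, and $k=1$ by Theorem \ref{thm:closed}.
\end{proof}

The bound is attained for all values of $k$ and $b_2$. Take a product of $b_2$ copies of $\C P^k$ with the operators of Section \ref{sect:herm}, shifted by constants so that their spectra are disjoint.

\begin{Theorem}\label{thm:iid}
Let $L$ be a recursion operator on a closed manifold with $b_2(M)=1$.
\begin{enumerate}
\item The eigenvalues, listed in random order, are independent and identically distributed: $\mu=\mu_1\times\dots\times\mu_1$.
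\item The set $K$ is a real segment $[a,b]$, possibly a single point. The ordered eigenvalues map $M$ onto the simplex $\{a\le t_1\le\dots\le t_n\le b\}$.
\item If $(M,\omega,L)$ is real analytic, then either $L-a\cdot\Id$ is nilpotent everywhere, or $\tr L,\dots,\tr L^n$ are independent on an open dense set.
\end{enumerate}
\end{Theorem}

\begin{proof}
1. We have $v=\varphi\cdot[\omega]$ for a scalar function $\varphi$. By \eqref{eq:product}, $\mu$ is the $n$-fold product of the measure $\varphi\mu_1$. Put $c=\int\varphi\,\dd\mu_1$. Comparing total masses gives $c^n=1$, and comparing projections to a factor gives $c^{n-1}\varphi=1$ almost everywhere. Thus $\varphi=c$, and the claim follows.

2. The roots of $p$ vary continuously and open sets have positive volume. So the support of $\mu$ consists of all orderings of the roots of the polynomials $p_x$, $x\in M$, and the support of $\mu_1$ is $K$. By item 1, the support of $\mu$ is $K^n$. In other words, every $n$-tuple of points of $K$ is the list of roots of some $p_x$.

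Suppose that $K$ is a disjoint union of non-empty closed sets $K'$ and $K''$. Then the number of roots in $K'$ is locally constant on $M$ and takes both values $0$ and $n$, which is impossible. So $K$ is connected. It is also invariant under conjugation and has finitely many non-real points. Hence it is a real segment.

3. If $a=b$, then $L-a\cdot\Id$ is nilpotent. Let $a<b$. By analyticity, a constant eigenvalue would be an eigenvalue at every point. But there is a point where $a$ is the only eigenvalue, and another where $b$ is. So there is no constant eigenvalue, and Theorem \ref{thm:closed} applies.
\end{proof}

\section{Real analytic recursion operators with a compact level set}\label{sect:4}

Phase spaces of mechanical systems are rarely closed. What one usually assumes, as in the Arnold--Liouville theorem, is compactness of level sets of the integrals. In this setting, non-real eigenvalues need not be constant.

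\begin{Theorem}\label{thm:analytic}
Let $(M^{2n},\omega,L)$ be real analytic, with $L$ a recursion operator. Assume that some level set of $\sigma$ has a compact connected component. Then all non-constant eigenvalues, real or not, are simple at every generic point. In particular, if $L$ has no constant eigenvalue, then $\tr L,\dots,\tr L^n$ are independent on an open dense set, and every bi-Hamiltonian vector field is Liouville integrable.
\end{Theorem}

The component may be singular, and may be a single point. For example, the theorem applies as soon as $\tr L$ has a strict local extremum.

\begin{proof}
\emph{Step 1: reduction to one point.} Write $p=p^{(0)}p^{(1)}$, where $p^{(0)}$ is the monic polynomial with constant coefficients of largest degree that divides every $p_x$. The coefficients of $p^{(1)}$ are analytic. If $(t-c)^m$ divides $p_x$ on an open set, then it does so on all of $M$. Hence near a generic point the roots of $p^{(1)}$ are exactly the non-constant eigenvalues, with their reduced multiplicities.

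So the theorem says that the discriminant of $p^{(1)}$ does not vanish on any open set. By analyticity, it suffices to find one generic point at which all non-constant eigenvalues are simple.

\medskip
\emph{Step 2: localisation.} Let $Z$ be a compact component of $\sigma^{-1}(s)$. A compact component of a locally compact Hausdorff space is contained in a compact open subset. Hence $Z$ has a compact neighbourhood $D\subset M$ whose boundary does not meet $\sigma^{-1}(s)$. The set
$$
U=D\setminus\sigma^{-1}\bigl(\sigma(\partial D)\bigr)
$$
is open and contains $Z$. The subset of $U$ where $p$ has the largest number $d$ of distinct roots is open. Choose a generic point $x_0$ in it. Let $c_1,\dots,c_d$ be the distinct roots at $x_0$, and $m_1,\dots,m_d$ their multiplicities. Put
$$
U_\varepsilon=\{x\in D:\ p_x\text{ has exactly $m_j$ roots in the disc }|t-c_j|<\varepsilon,\ j=1,\dots,d\},
$$
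where roots are counted with multiplicities.

Fix $\varepsilon$ so small that the discs are disjoint and $U_\varepsilon\subset U$. Then $U_\varepsilon$ is open. By maximality of $d$, each disc contains a single root of $p_x$, of multiplicity $m_j$. For the rest of the proof we denote this root by $\lambda_j(x)$. It is smooth on $U_\varepsilon$, and real if $c_j$ is real.

For $\varepsilon'<\varepsilon$, the subset of $U_\varepsilon$ where $|\lambda_j-c_j|\le\varepsilon'$ for all $j$ is closed in $D$, hence compact. In particular, $V=U_{\varepsilon/2}$ is contained in a compact submanifold with boundary of $U_\varepsilon$. Therefore
\begin{equation}\label{eq:finite}
\text{the restriction map } H^2(U_\varepsilon)\to H^2(V)\text{ has finite-dimensional image.}
\end{equation}

Suppose, to get a contradiction, that $\lambda=\lambda_1$ satisfies $m=m_1\ge2$ and $\dd\lambda(x_0)\neq0$. On $U_\varepsilon$ write $\omega=\omega'+\omega''$, where $\omega'$ corresponds to the eigenvalues $\lambda,\bar\lambda$, and $\omega''$, of rank $2l$, to all the others. By Proposition \ref{prop:split}, this is locally a decomposition into a direct product.

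Let $\rho\ge0$ be a smooth function of the other eigenvalues $\lambda_j$, with $\rho(x_0)>0$, that vanishes unless $|\lambda_j-c_j|<\varepsilon/4$ for each of them. If there are no other eigenvalues, put $\rho=1$. The form
$$
\Xi=\rho\,(\omega'')^l
$$
is closed, since locally it is a form of top degree on the second factor.

\medskip
\emph{Step 3: the eigenvalue $\lambda$ is real.} For $f\in C^\infty(\R)$ put
\begin{equation}\label{eq:jet}
\omega'_f=\sum_{j=0}^{2m-1}\frac{f^{(j)}(\lambda)}{j!}\;\omega'\bigl((L-\lambda\cdot\Id)^j\,\cdot\,,\cdot\bigr).
\end{equation}
If $f$ is a polynomial, this is $\omega'(f(L)\,\cdot\,,\cdot)$. Propositions \ref{prop:closed} and \ref{prop:perm}, applied to the first factor, give
\begin{equation}\label{eq:block}
\dd\omega'_f=0,\qquad \omega'_f\wedge\omega'_g\wedge(\omega')^{m-2}=f(\lambda)g(\lambda)\,(\omega')^m
\end{equation}
for polynomials $f$ and $g$. At a given point, these identities involve only finite jets of $f$ and $g$. So they hold for all smooth $f$ and $g$.

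Since $\dd\lambda(x_0)\ne0$, there is an open interval $J\subset(c_1-\varepsilon/4,c_1+\varepsilon/4)$ consisting of values taken by $\lambda$ at points where $\rho>0$. The space of smooth real functions with compact support in $J$ is infinite-dimensional. By \eqref{eq:finite}, it contains a function $f\ne0$ such that $\omega'_f$ is exact on $V$.

The form $\omega'_f\wedge(\omega')^{m-2}\wedge\Xi$ is closed and has compact support in $V$. By Stokes' theorem and \eqref{eq:block},
$$
0=\int_V\omega'_f\wedge\omega'_f\wedge(\omega')^{m-2}\wedge\Xi=\int_V f(\lambda)^2\rho\;(\omega')^m\wedge(\omega'')^l>0,
$$
a contradiction.

\medskip
\emph{Step 4: the eigenvalue $\lambda$ is not real.} We may assume that $\operatorname{Im}\lambda>0$. Now $f$ has to be holomorphic and cannot have compact support, so we use residues instead.

Locally, the first factor is a complex manifold of dimension $2m$, the function $\lambda$ is holomorphic on it, and $\omega'=\Omega+\bar\Omega$. The form $\Omega$ is defined on all of $U_\varepsilon$. For a holomorphic function $f$, define $\Omega_f$ by \eqref{eq:jet} with $\Omega$ in place of $\omega'$. Propositions \ref{prop:split} and \ref{prop:perm} and the same jet argument give
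\begin{equation}\label{eq:cblock}
\dd\Omega_f=0,\qquad \Omega_f\wedge\Omega_g\wedge\Omega^{m-2}=f(\lambda)g(\lambda)\,\Omega^m
\end{equation}
wherever $f(\lambda)$ and $g(\lambda)$ are defined. By \eqref{eq:finite}, there is a polynomial $f\neq0$ such that $\Omega_f=\dd\beta$ on $V$ for some 1-form $\beta$.

The map $\lambda:V\to\C$ is a submersion at $x_0$. By Sard's theorem, it has a regular value $c$ with $|c-c_1|<\varepsilon/4$ and $f(c)\ne0$ that is taken at a point where $\rho>0$. Let $\Sigma=\{x\in V:\lambda(x)=c\}$. Applying \eqref{eq:cblock} with $g(t)=1/(t-c)$, we find that
$$
\Phi=\frac{f(\lambda)}{\lambda-c}\,\Omega^m=\dd\bigl(\beta\wedge\Omega_g\wedge\Omega^{m-2}\bigr)
$$
is exact on $V\setminus\Sigma$.

Near $\Sigma$ write $\Omega^m=\dd\lambda\wedge\psi$, and put $\theta=\psi|_\Sigma$. Locally, $\theta$ is a holomorphic volume form on the hypersurface $\{\lambda=c\}$ in the first factor. Hence $\Theta=\bar\theta\wedge\Xi|_\Sigma$ is a closed form on $\Sigma$, and it has compact support. Moreover, $\theta\wedge\Theta$ is a non-zero constant times $\rho$ times a real volume form on $\Sigma$. Thus
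\begin{equation}\label{eq:nonzero}
\int_\Sigma\theta\wedge\Theta\neq0 .
\end{equation}

Let $\Sigma_0\subset\Sigma$ be a relatively compact open neighbourhood of the support of $\Theta$. Identify a tubular neighbourhood of $\Sigma_0$ with $\Sigma_0\times\{z\in\C:|z|<\delta\}$ in such a way that $\lambda=c+z$, and pull $\Theta$ back to it. Since $\Phi$ is exact, Stokes' theorem gives
$$
\int_{\Sigma_0\times\{|z|=r\}}\Phi\wedge\Theta=0\qquad\text{for }0<r<\delta .
$$
On the other hand, $\Phi=f(c+z)\,\frac{\dd z}{z}\wedge\psi$. So as $r\to0$, this integral tends to $\pm2\pi\ii\,f(c)\int_\Sigma\theta\wedge\Theta$. This contradicts \eqref{eq:nonzero}.

\medskip
Thus all non-constant eigenvalues are simple at $x_0$, and by Step 1 at every generic point. The remaining claims follow from Proposition \ref{prop:rank}.
\end{proof}

The compactness assumption has to concern the traces alone. In Example \ref{ex:anosov}, all common level sets of the traces \emph{and the Hamiltonian} are compact, and yet the system is not integrable.

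\section{Applications}\label{sect:5}

\subsection{Singular fibres and action variables}

Once integrability is known, the spectrum of $L$ locates the singular fibres. The separation of the actions in item 3 below is due to Brouzet and Fernandes \cite{Br,Fe} in a neighbourhood of a Liouville torus.

\begin{Theorem}\label{thm:walls}
Let $(M,\omega,L)$ be closed and real analytic, with no constant eigenvalue. Let $\Lambda=(\lambda_1\le\dots\le\lambda_n):M\to\R^n$ be the map given by the ordered eigenvalues. Then there is a finite set $C\subset\R$ with the following properties, where a \emph{chamber} means a connected component of
$$
\{t\in\R^n:\ t_1<\dots<t_n,\ \ t_i\notin C\text{ for all }i\}.
$$
\begin{enumerate}
\item Over each chamber that meets $\Lambda(M)$, the map $\Lambda$ is a trivial bundle whose fibre is a finite union of Lagrangian tori.
\item The image $\Lambda(M)$ is the union of the closures of these chambers. In particular, it is a polyhedron.
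\item On each component of the preimage of a chamber, action variables exist globally and have the form $a_k=\sum_i a_{ki}(\lambda_i)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
All eigenvalues are real by (N3). Let $C$ be the set of critical values of the function $t$ on the manifold $\{(x,t):p_x(t)=0,\ p_x'(t)\ne0\}$. It is the projection of a relatively compact semianalytic subset of $M\times\R$, hence a finite union of points and intervals. By Sard's theorem it is finite.

Over a chamber, the eigenvalues are distinct and have non-zero differentials. So $\Lambda$ is a proper submersion there, with commuting components. Chambers are convex, and item 1 follows from the Ehresmann and Arnold--Liouville theorems. By Theorem \ref{thm:closed}, the preimage of the union of the chambers is dense in $M$. This gives item 2.

Consider a component of the preimage of a chamber. It is the product of the chamber and a torus. The tori are spanned by the Hamiltonian vector fields of the $\lambda_i$, which are eigenvectors of $L$. So both $\omega$ and $\omega(L\,\cdot\,,\cdot)$ vanish on the tori, and both are exact on the component. Integrating their primitives over a cycle of the torus, we get functions $a(t)$ and $b(t)$ on the chamber; $a$ is the action of this cycle.

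The field $\partial_{t_i}$ can be lifted to a field of $\lambda_i$-eigenvectors. Hence $\partial_{t_i}b=t_i\,\partial_{t_i}a$, and therefore $(t_i-t_j)\,\partial_{t_i}\partial_{t_j}a=0$. On a convex chamber, this means that $a$ is a sum of functions of one variable.
\end{proof}

\subsection{Compact Hermitian symmetric spaces}\label{sect:herm}

Let $\mathfrak g$ be a compact simple Lie algebra with an invariant inner product, and let $\mathfrak t$ be a Cartan subalgebra. For each positive root $\alpha$, choose an orthonormal basis $X_\alpha,Y_\alpha$ of the root plane such that
$$
[h,X_\alpha]=\alpha(h)Y_\alpha,\qquad [h,Y_\alpha]=-\alpha(h)X_\alpha\qquad\text{for }h\in\mathfrak t .
$$
Define $R:\mathfrak g\to\mathfrak g$ by $RX_\alpha=Y_\alpha$, $RY_\alpha=-X_\alpha$ and $R|_{\mathfrak t}=0$.

The irreducible compact Hermitian symmetric spaces are the adjoint orbits $M$ of the elements $\xi\in\mathfrak t\setminus\{0\}$ with $\alpha(\xi)\in\{0,1\}$ for all $\alpha>0$. They have $b_2(M)=1$, and $n$ is the number of roots with $\alpha(\xi)=1$. Let $\omega$ be the Kirillov--Kostant--Souriau form.

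By \cite{KRR}, the bivector field induced on $M$ by $\sum_{\alpha>0}X_\alpha\wedge Y_\alpha$ is Poisson and compatible with $\omega^{-1}$. The pencil they span contains the Bruhat--Poisson structure. Up to sign, the two bivectors are given at $x\in M$ by $\ad_x R\ad_x$ and $\ad_x$. So they are related by the real analytic operator
\begin{equation}\label{eq:herm}
L(x)=-\ad_x\circ R\qquad\text{on } T_xM=[x,\mathfrak g].
\end{equation}
Compatibility means that $\omega((t\cdot\Id-L)^{-1}\,\cdot\,,\cdot)$ is closed for large $t$. Expanding in $1/t$ and using Proposition \ref{prop:closed}, we see that $L$ is a recursion operator.

\begin{Theorem}\label{thm:herm}
On every irreducible compact Hermitian symmetric space $M^{2n}$, the operator \eqref{eq:herm} defines a Liouville integrable system $\tr L,\dots,\tr L^n$. Its eigenvalues, listed in random order, are independent and uniformly distributed on $[-1,1]$. This includes the exceptional spaces of the groups $E_6$ {\rm(}$n=16${\rm)} and $E_7$ {\rm(}$n=27${\rm)}.
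\end{Theorem}

\begin{proof}
The linear function $x\mapsto-\tr(\ad_xR)$ on $\mathfrak g$ is invariant under the maximal torus and equals $2\sum_{\alpha>0}\alpha(x)$ on $\mathfrak t$. Hence
$$
\lambda_1+\dots+\lambda_n=\langle2\varrho,x\rangle,
$$
where $\varrho\in\mathfrak t$ is dual to the half-sum of the positive roots.

For regular $\xi,\eta\in\mathfrak t$, Harish-Chandra's formula \cite{HC} states that the mean value of $e^{\ii\langle x,\eta\rangle}$ over the orbit of $\xi$ equals
$$
\mathrm{const}\cdot\frac{\sum_w\det(w)\,e^{\ii\langle w\xi,\eta\rangle}}{\prod_{\alpha>0}\alpha(\xi)\,\alpha(\eta)},
$$
with summation over the Weyl group. Take $\eta=2s\varrho$. By the Weyl denominator formula and normalisation at $s=0$, this mean value is
$$
\prod_{\alpha>0}\frac{\sin\bigl(s\,\alpha(\xi)\bigr)}{s\,\alpha(\xi)} .
$$
The result extends to all $\xi$ by continuity. For our $\xi$ it equals $(\sin s/s)^n$.

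By Theorem \ref{thm:iid}, the same mean value equals $\hat\mu_1(s)^n$, where $\hat\mu_1(s)=\int e^{\ii st}\dd\mu_1(t)$. The function $\hat\mu_1$ is entire and $\hat\mu_1(0)=1$. So $\hat\mu_1(s)=\sin s/s$, that is, $\mu_1$ is the uniform measure on $[-1,1]$. It has no atoms. Hence $L$ has no constant eigenvalue, and Theorem \ref{thm:closed} applies.
\end{proof}

\section{Conclusion and further research}

For recursion operators, compactness removes the most complicated part of the local theory. At a generic point of a closed manifold, only surfaces and a factor with constant coefficients remain. Constant eigenvalues are then the only obstruction to independence of the traces. Several questions are not settled here.

First, we do not classify closed manifolds carrying recursion operators. In view of Theorem \ref{thm:iid}, the natural place to start is $b_2(M)=1$. Is every real analytic example of dimension greater than two with a non-constant eigenvalue diffeomorphic to a Hermitian symmetric space?

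Second, the proof of Theorem \ref{thm:analytic} uses analyticity only in Step 1. We do not know whether its conclusion holds at all generic points in the smooth case when $\sigma$ is proper but $M$ is not closed.

Finally, our arguments require a non-degenerate Poisson structure in the pencil. It would be interesting to know whether compactness of symplectic leaves also excludes Jordan blocks with non-constant eigenvalues for pencils with a Kronecker part.

\end{document}
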